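\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\orc}{\Omega}

\title{Short proofs for the Ohm-Rush content function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ohm-Rush content function carries the content of a polynomial over to an arbitrary algebra. Epstein and Shapiro proved two main results about it. First, Gaussian, semicontent, and weak content algebras are each closed under composition. Second, the power series ring over a nontrivial valuation domain is Ohm-Rush, or equivalently Gaussian, exactly when the value group is $\Z$ or $\R$. We give short proofs of both results in full generality, starting from the definitions. In particular, we express the three properties by one containment of ideals, so that a single computation proves all three transitivity statements.
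\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an algebra over a ring $R$. (Rings are commutative with identity.) Ohm and Rush \cite{OR} studied the case where each $f\in S$ has a \emph{content}, a smallest ideal of $R$ whose extension contains $f$. One may then ask how much of Gauss's lemma survives. Different answers give the weak content algebras of Rush \cite{Ru}, the Gaussian algebras of Nasehpour \cite{Nas}, and the semicontent algebras of Epstein and Shapiro \cite{ES} (see Definition~\ref{def:all}).

The paper \cite{ES} has two main results, and its proofs are the only ones known to us. The first is that these three properties are transitive \cite[Corollary 3.9, Theorems 3.10 and 3.13]{ES}. Each property has its own argument there. The weak content case uses Rush's theorem on extended primes. The semicontent case also uses the localization theorem of Ohm and Rush, a prime-by-prime criterion, and a reduction to a local base.

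The second result \cite[Corollary 4.11]{ES} determines the valuation domains $V$ over which $V[\![X]\!]$ is Ohm-Rush or Gaussian. Dimension at least two is excluded by finding adjacent primes, passing to a quotient, and treating discrete and nondiscrete localizations separately. The Gaussian formula is deduced from a criterion for flat algebras over Pr\"ufer domains, the flatness of power series over coherent rings, and a primeness lemma of Arnold and Brewer \cite{AB}.

In this note we prove both results without any of these tools. For the first, the point is that all three properties have the form
\[
\orc(f)^m\orc(g)^n\subseteq\orc(fg).
\]
Apart from faithful flatness, they differ only in which exponents must equal $1$ (see Lemma~\ref{lem:exp}). Such a containment passes through a composition by the pigeonhole principle (see Theorem~\ref{thm:trans}), and no prime ideal is needed.

For the second (see Theorem~\ref{thm:val}), we work in the value group throughout. One arithmetic progression excludes all higher ranks, and an estimate on one coefficient of $fg$ gives the Gaussian formula for $\Z$ and $\R$ together. Both devices are old, and the saving comes from the fact that they suffice. The first is the classical proof that a $\sigma$-complete ordered group is archimedean (see \cite{Bi}). It appears in \cite[Theorem 4.10]{ES}, but is applied there only to the discrete case. The second is the idea of using Gauss norms on smaller discs, as Paran and Temkin \cite[Lemma 2.2]{PT} and Jones \cite[\S2]{Jo} do to extend a real valuation to power series. We need just one inequality from it, and so avoid their convergent series, graded rings, and continuity arguments. Other content formulas for power series may be found in \cite{AK,PKT}.

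\section{Basics}

We begin by recalling the definitions, in the form used in \cite{ES}.

\begin{defn}\label{def:all}
Let $S$ be an $R$-algebra. For $f\in S$, let $\orc(f)$ be the intersection of the ideals $I$ of $R$ with $f\in IS$. Call $S$ \emph{Ohm-Rush} if $f\in\orc(f)S$ for every $f$. An Ohm-Rush algebra is
\begin{enumerate}
\item a \emph{weak content algebra} if $\orc(f)\orc(g)\subseteq\sqrt{\orc(fg)}$ for all $f,g\in S$;
\item a \emph{semicontent algebra} if it is faithfully flat and $\orc(f)_W=R_W$ implies $\orc(fg)_W=\orc(g)_W$, for all $f,g\in S$ and all multiplicative sets $W\subseteq R$;
\item \emph{Gaussian} if $\orc(fg)=\orc(f)\orc(g)$ for all $f,g\in S$.
\end{enumerate}
\end{defn}

In an Ohm-Rush algebra, then, we have
\begin{equation}\label{eq:adj}
f\in IS\iff\orc(f)\subseteq I
\end{equation}
for every ideal $I$ of $R$. It follows that $\orc(fg)\subseteq\orc(f)\orc(g)$. It also follows that $\orc(f)$ is finitely generated: if $f=\sum_{i=1}^k r_is_i$ with $r_i\in\orc(f)$ and $s_i\in S$, then $\orc(f)=(r_1,\dots,r_k)$.

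Part (2) of the next lemma replaces the prime-by-prime criterion of \cite[Proposition 3.3]{ES}. The choice of $W$ in its proof comes from \cite[Propositions 2.6 and 2.7]{ES}.

\begin{lemma}\label{lem:exp}
Let $S$ be an Ohm-Rush $R$-algebra. For $f,g\in S$ and positive integers $m,n$, consider the containment
\begin{equation}\label{eq:star}
\orc(f)^m\orc(g)^n\subseteq\orc(fg).\tag{$*$}
\end{equation}
\begin{enumerate}
\item $S$ is a weak content algebra iff each pair $f,g$ satisfies \eqref{eq:star} for some $m,n$.
\item $S$ is a semicontent algebra iff it is faithfully flat and each pair $f,g$ satisfies \eqref{eq:star} for some $m$, with $n=1$.
\item $S$ is Gaussian iff each pair $f,g$ satisfies \eqref{eq:star} with $m=n=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\orc(f)\orc(g)$ is finitely generated, and part (3) because $\orc(fg)\subseteq\orc(f)\orc(g)$.

For (2), suppose \eqref{eq:star} holds with $n=1$ and $\orc(f)_W=R_W$. Then $\orc(g)_W\subseteq\orc(fg)_W\subseteq\orc(g)_W$. Conversely, suppose $S$ is semicontent. Given $d\in\orc(f)$, take $W=\{1,d,d^2,\dots\}$. Then $\orc(g)_W=\orc(fg)_W$, so a power of $d$ multiplies the finitely generated ideal $\orc(g)$ into $\orc(fg)$. Thus $\orc(f)\subseteq\sqrt{(\orc(fg):\orc(g))}$. As $\orc(f)$ is finitely generated, one of its powers lies in $(\orc(fg):\orc(g))$.
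\end{proof}

\section{Transitivity}

In this section we fix ring maps $R\to S\to T$. We write $\orc_{SR}$ for the content function of $S$ over $R$, and similarly $\orc_{TS}$ and $\orc_{TR}$. We first reprove the rule for composing contents \cite[Lemma 3.8]{ES}.

\begin{lemma}\label{lem:comp}
If $R\to S$ and $S\to T$ are Ohm-Rush, so is $R\to T$. Moreover, if $f\in T$ and the set $A$ generates $\orc_{TS}(f)$, then $\orc_{TR}(f)=\sum_{a\in A}\orc_{SR}(a)$.
\end{lemma}

\begin{proof}
For an ideal $I$ of $R$, two applications of \eqref{eq:adj} give
\[
f\in IT=(IS)T\iff A\subseteq IS\iff\sum_{a\in A}\orc_{SR}(a)\subseteq I.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:trans}
If $R\to S$ and $S\to T$ are both weak content (resp.\ semicontent, resp.\ Gaussian) algebras, then so is $R\to T$.
\end{thm}

\begin{proof}
The Ohm-Rush property and faithful flatness pass to compositions, so we need only check \eqref{eq:star}. Let $f,g\in T$ and put $I=\orc_{TR}(fg)$. Choose nonempty finite generating sets $A$ of $\orc_{TS}(f)$ and $B$ of $\orc_{TS}(g)$. By \eqref{eq:star} for $S\to T$, there are $m,n$ such that
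\[
a^mb^n\in\orc_{TS}(fg)\subseteq IS\qquad(a\in A,\ b\in B).
\]
Now use \eqref{eq:star} for $R\to S$ to split off the factors of $a^mb^n$ one at a time, from the left. This gives positive integers $r,s$ with
\[
\orc_{SR}(a)^r\orc_{SR}(b)^s\subseteq\orc_{SR}(a^mb^n)\subseteq I.
\]
Taking maxima, we may use the same $r,s$ for all $a$ and $b$. Set $M=|A|(r-1)+1$ and $N=|B|(s-1)+1$. By Lemma~\ref{lem:comp} and the pigeonhole principle,
\[
\orc_{TR}(f)^M\orc_{TR}(g)^N\subseteq\sum_{a\in A,\ b\in B}\orc_{SR}(a)^r\orc_{SR}(b)^s\subseteq I.
\]
This settles the weak content case. In the semicontent case we take $n=1$, and each splitting has the form $\orc_{SR}(a)^{e_k}\orc_{SR}(a^{k-1}b)\subseteq\orc_{SR}(a^kb)$. Hence $s=1$ and $N=1$. In the Gaussian case we take $m=n=1$, and the single splitting has $r=s=1$. Hence $M=N=1$.
\end{proof}

\section{Power series extensions}

Let $V$ be a valuation domain of any dimension, with valuation $v$ and value group $G$, and put $S=V[\![X]\!]$. As usual $v(0)=\infty$. The content of a power series can be read off from the values of its coefficients (compare \cite[Theorem 4.9]{ES}).

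\begin{lemma}\label{lem:inf}
The $V$-algebra $S$ is Ohm-Rush iff for every nonzero $f=\sum a_nX^n\in S$, the values $v(a_n)$ have a greatest lower bound $w(f)$ in $G$. In that case, any element of value $w(f)$ generates $\orc(f)$.
\end{lemma}

\begin{proof}
Finitely generated ideals of $V$ are principal, so $f\in IS$ iff $f\in dS$ for some $d\in I$. Also, $f\in dS$ iff $v(d)\le v(a_n)$ for all $n$. Hence a smallest ideal $I$ with $f\in IS$ must be principal, and $dV$ is that ideal iff $v(d)$ is the greatest nonnegative lower bound of the $v(a_n)$. Since $0$ is a lower bound, the word ``nonnegative'' may be dropped.
\end{proof}

We use two textbook facts on ordered groups. One is that a subgroup of $\R$ is cyclic or dense. The other is H\"older's theorem that an archimedean totally ordered abelian group is order-isomorphic to a subgroup of $\R$.\footnote{For completeness, here is a standard proof. Fix $e>0$ and let $[x]$ be the largest integer $k$ with $ke\le x$. Since $[x+y]-[x]-[y]\in\{0,1\}$, the sequence $2^{-n}[2^nx]$ is nondecreasing and converges, and its limit $\varphi(x)$ is additive in $x$. If $x>0$, then $2^nx\ge e$ for some $n$, so $\varphi(x)>0$.} Both are also used in \cite{ES}.

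\begin{thm}\label{thm:val}
If $G\neq0$, the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $V[\![X]\!]$ is Gaussian over $V$.
\item $V[\![X]\!]$ is a weak content algebra over $V$.
\item $V[\![X]\!]$ is Ohm-Rush over $V$.
\item $G$ is order-isomorphic to $\Z$ or to $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\implies$ (b) $\implies$ (c): These are immediate from Definition~\ref{def:all}.

(c) $\implies$ (d): By Lemma~\ref{lem:inf}, every sequence of nonnegative elements of $G$ has a greatest lower bound in $G$. Suppose $\alpha>0$ and $n\alpha\le\beta$ for all $n\ge0$. If $\gamma$ is a lower bound of the sequence $\beta-n\alpha$, then so is $\gamma+\alpha$, because $\gamma\le\beta-(n+1)\alpha$. So this sequence has no greatest lower bound, a contradiction. Thus $G$ is archimedean, and we may assume $G\subseteq\R$.

If $G$ is not cyclic, it is dense, so any real $x>0$ is the limit of a decreasing sequence in $G$. The greatest lower bound in $G$ of that sequence is at most $x$, and by density it cannot be less than $x$. Hence $x\in G$, and $G=\R$.

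(d) $\implies$ (a): Identify $G$ with $\Z$ or $\R$. By Lemma~\ref{lem:inf}, $S$ is Ohm-Rush, and $w$ is the usual infimum in $\R$. Let $f=\sum a_nX^n$ and $g=\sum b_nX^n$ be nonzero. Since $\orc(fg)\subseteq\orc(f)\orc(g)$, it is enough to prove that $w(fg)\le w(f)+w(g)$.

Fix a real number $t>0$. As $v(a_n)+nt\to\infty$, there is a first index $p$ at which $v(a_n)+nt$ attains its minimum. Choose $q$ in the same way for $g$. Then for all $i,j$,
\begin{equation}\label{eq:min}
v(a_pb_q)+(p+q)t\le v(a_ib_j)+(i+j)t,
\end{equation}
with strict inequality if $i<p$ or $j<q$. So in the coefficient $\sum_{i+j=p+q}a_ib_j$ of $fg$, the term $a_pb_q$ has smaller value than every other term. That coefficient therefore has value $v(a_pb_q)$, and \eqref{eq:min} yields
\[
w(fg)\le v(a_i)+v(b_j)+(i+j)t\qquad\text{for all $i,j$ and all $t>0$}.
\]
Let $t\to0$ with $i,j$ fixed, and then take the infimum over $i$ and $j$.
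\end{proof}

\begin{rmk}
The $V$-module $V[\![X]\!]$ is torsion-free, hence flat, and it has $V$ as a direct summand. So it is faithfully flat, and by Lemma~\ref{lem:exp} the semicontent property may be added to the list in Theorem~\ref{thm:val}. For the same reason, the theorem is unchanged if Gaussian algebras are required to be faithfully flat, as in \cite{ES2}.
\end{rmk}

\section{Questions}

Lemma~\ref{lem:exp} puts two questions from \cite[\S5]{ES} in a concrete form, though we do not answer them. Let $S$ be a faithfully flat Ohm-Rush $R$-algebra.

\subsection{\ } If every pair $f,g$ satisfies \eqref{eq:star} for some $m,n$, can one always take $n=1$? The answer is yes when $R$ is Noetherian \cite[Corollary 4.3]{ES2}.

\subsection{\ } If one can always take $n=1$, must every pair satisfy the Dedekind-Mertens formula $\orc(f)^k\orc(g)=\orc(f)^{k-1}\orc(fg)$ for some $k$? By Theorem~\ref{thm:trans}, a positive answer would show that faithfully flat Ohm-Rush algebras with this formula, the content algebras of \cite{OR}, are also closed under composition.

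\end{document}
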